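# Optimal EL⊥ bases: fewest axioms and least role depth at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guimarães, Ozaki, Persia and Sertkaya construct a finite EL⊥ base for any finite interpretation, with a role depth that adapts to the interpretation. They leave bases of minimum cardinality open. We show that every finite interpretation has an EL⊥ base that simultaneously has the fewest possible axioms and the least possible role depth. It is computable in time polynomial in the size of the input and the number of definable sets. For n elements and a fixed signature with at least one concept name and two role names, the worst-case number of axioms is (1+o(1))·4ⁿ/(πn). The worst-case role depth is 2ⁿ up to a factor O(√n), and up to a polynomial factor already for one fixed signature.

## 1. Introduction

Let Σ = N_C ∪ N_R be a finite set of concept and role names. Let I be an interpretation of Σ with a domain Δ of n elements. EL⊥ concepts are given by

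C ::= ⊤ | ⊥ | A | C ⊓ C | ∃r.C,

with the usual semantics. The role depth rd(C) is the nesting depth of ∃. The depth of a concept inclusion (CI), or of a set of CIs, is the largest role depth occurring in it.

A CI C ⊑ D is *valid* if C^I ⊆ D^I. A *base* of I is a finite set of valid EL⊥ CIs over Σ that entails all valid EL⊥ CIs over Σ, of every depth. Fixpoints and auxiliary names are not allowed, and an equivalence counts as two CIs. Put

- κ(I) = the least number of CIs in a base of I;
- ρ(I) = the least depth of a base of I.

### Previous results

Finite bases exist by work of Baader and Distel [1, 2]. Distel obtains minimum cardinality in the extension of EL⊥ by greatest fixpoints. His translation into EL⊥ adds further axioms. Borchmann, Distel and Kriegel [3] obtain minimum cardinality in EL⊥, but guarantee completeness only up to a prescribed depth.

The main theorem of Guimarães et al. [4] directly gives a complete EL⊥ base, with an adaptable depth of at most n^{n+1}+1. Its axioms range over all subsets of a set of up to exponentially many concepts. The authors note that this base is not minimal and name minimum cardinality as future work. Their lower-bound examples are unions of cycles of prime length and concern depth exp(Θ(√(n log n))).

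Kriegel [5] computes a canonical base of minimum cardinality in exponential time. Like Distel's, it is formulated with cyclic concepts, here given by simulation quantifiers.

Hosemann, Jung, Lutz and Rudolph [6] construct an EL⊥ base in exponential time when subconcepts are shared. They also give interpretations of size polynomial in k whose bases need size 2^{2^k}, or 2^k with sharing. Their construction does not minimise cardinality or depth. With definitions of least depth and evident redundancy removed, it gives κ(I) = O(4ⁿ + |Σ|2ⁿ) and ρ(I) < 2ⁿ. We regard these two bounds as known.

### New results

Let N ≤ 2ⁿ be the number of distinct sets C^I, and let W = binom(n, ⌊n/2⌋) ~ 2ⁿ√(2/(πn)).

**Theorem 1.** Let I be a finite interpretation.

1. I has a base that has exactly κ(I) CIs and depth exactly ρ(I).
2. Such a base, written with shared subconcepts, can be computed in time polynomial in N, n and |Σ|. In particular, this takes time 2^{O(n)}|Σ|^{O(1)}.
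3. Cyclic concepts save no axioms. Suppose a set of CIs over Σ, with greatest fixpoints or simulation quantifiers as in [2, 5], holds in I and entails all valid EL⊥ CIs. Then it has at least κ(I) members.

This solves the problem left open in [4], and it replaces the adaptable depth by the optimal depth on every input. For example, let I be a disjoint union of unlabelled r-cycles of distinct prime lengths. The base of [4] has depth greater than the product of these primes, whereas κ(I) = ρ(I) = 1, as witnessed by ⊤ ⊑ ∃r.⊤.

**Theorem 2.** Fix a signature with at least one concept name and at least two role names. The maximum of κ(I) over n-element interpretations is (1+o(1))·4ⁿ/(πn).

**Theorem 3.**

1. For n ≥ 2, the maximum of ρ(I) over n-element interpretations of arbitrary finite signatures lies between W and 2ⁿ − 1.
2. There is a fixed signature over which, for all large n, some interpretation with n elements and O(n) edges has ρ(I) ≥ 2ⁿ/n^{O(1)}.

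The new content of Theorem 3 is its two lower bounds.

We reduce both minimisation problems to problems about propositional implications. The attributes we use and the countermodels in Lemma 4 follow the approach of [2, 5]. The first two steps of Lemma 5 follow [3]. The key additions are the third step of Lemma 5, which lifts completeness from one depth to all depths, and Lemma 6, which lowers the depth without adding axioms.

## 2. Attributes and covers

For X ⊆ Δ, let ⟨r⟩X be the set of elements that have an r-successor in X. Put

F_k = {C^I : rd(C) ≤ k}, F = ⋃_k F_k,

so that F_{−1} is empty and |F| = N. For k ≥ 0:

(1) F_k is the least intersection-closed family containing ∅, Δ, all A^I, and all ⟨r⟩X with X ∈ F_{k−1}.

Hence F_k = F_{k+1} implies F_k = F. Let δ be the least k with F_k = F. Since |F_0| ≥ 2, we have δ ≤ N − 2.

Define sets of *attributes*

M_d = {⊥} ∪ N_C ∪ {(r,X) : r ∈ N_R, ∅ ≠ X ∈ F_{d−1}}, M = M_{δ+1}.

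By convention, (r,∅) denotes the attribute ⊥.

Order M as follows. The attribute ⊥ is least, (r,X) ≤ (r,Y) when X ⊆ Y, and there are no other strict comparisons. An *up-set* is an upward closed subset of M. We write ↑P for the up-set generated by P.

Attributes have extensions [⊥] = ∅, [A] = A^I and [(r,X)] = ⟨r⟩X. These lie in F and are monotone in the order. For U ⊆ M and X ⊆ Δ, put

[U] = ⋂_{m∈U} [m], X* = {m ∈ M : X ⊆ [m]}, cl(U) = [U]*,

where the empty intersection is Δ. Then cl is a closure operator. Call U *closed* if cl(U) = U. Every X* is closed, and every closed set is an up-set.

Translate concepts into sets of attributes by

τ(⊤) = ∅, τ(⊥) = {⊥}, τ(A) = {A}, τ(C ⊓ D) = τ(C) ∪ τ(D), τ(∃r.E) = {(r, E^I)}.

Then [τ(C)] = C^I and τ(C) ⊆ M_{rd(C)}. Every subset of M has the form τ(C). It also follows that [X*] = X for X ∈ F, and that

(2) C ⊑ D is valid if and only if τ(D) ⊆ cl(τ(C)).

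An *implication* P → Q is a pair of subsets of M. It is *valid* if Q ⊆ cl(P), and it is *over M_d* if P, Q ⊆ M_d. A set U *respects* it if P ⊆ U implies Q ⊆ U, and *violates* it otherwise. Closed sets respect all valid implications.

**Definition.** A *cover* is a set L of valid implications such that every up-set respecting L is closed. An integer d ≥ 0 is *admissible* if there is a cover over M_d.

The set of all valid implications is a cover, so δ+1 is admissible.

## 3. From bases to covers and back

**Lemma 4.** If T is a base, then τ(T) = {τ(C) → τ(D) : (C ⊑ D) ∈ T} is a cover. In particular, the depth of T is admissible.

*Proof.* These implications are valid by (2). Let U be an up-set respecting them. If ⊥ ∈ U, then U = M, which is closed.

Otherwise define a finite interpretation J = J_U with domain {U} ∪ {X* : ∅ ≠ X ∈ F} by

A^J = {V : A ∈ V}, r^J = {(V, X*) : ∅ ≠ X ∈ F, (r,X) ∈ V}.

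Every element V of J is an up-set not containing ⊥. We claim that

(3) V ∈ C^J if and only if τ(C) ⊆ V.

Use induction on C. Only the case C = ∃r.E needs an argument. By induction, V ∈ (∃r.E)^J exactly when (r,X) ∈ V for some nonempty X ∈ F with τ(E) ⊆ X*. The last inclusion says that X ⊆ E^I. Since V is an up-set without ⊥, such an X exists exactly when (r,E^I) ∈ V. This proves (3).

Every element of J respects τ(T), so J is a model of T by (3). Hence J satisfies every valid CI. Choose C and D with τ(C) = U and τ(D) = cl(U). Then C ⊑ D is valid by (2). Applying (3) at the element U gives cl(U) ⊆ U. ∎

For the converse we use most specific concepts of bounded depth, as in [3]. By recursion on k, define concepts γ_k(m) for m ∈ M_k and K_k(X) for X ⊆ Δ:

γ_k(⊥) = ⊥, γ_k(A) = A, γ_k((r,Y)) = ∃r.K_{k−1}(Y) for Y ≠ ∅,

γ_k(P) = ⊓_{m∈P} γ_k(m) for P ⊆ M_k, K_k(X) = γ_k(X* ∩ M_k).

The empty conjunction is ⊤. These concepts have depth at most k and satisfy the following.

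- **(K1)** K_k(∅) is equivalent to ⊥. If X ⊆ Y, then ⊨ K_k(X) ⊑ K_k(Y).
- **(K2)** If rd(C) ≤ k and X ⊆ C^I, then ⊨ K_k(X) ⊑ C.
- **(K3)** τ(γ_k(P)) = P for P ⊆ M_k, and K_k(X)^I = X for X ∈ F_k.

Property (K1) is immediate. We prove the other two by induction on k.

In (K2) we have τ(C) ⊆ X* ∩ M_k. So every top-level conjunct ⊥ or A of C is a conjunct of K_k(X). For a top-level conjunct ∃r.E of C, the concept K_k(X) has the conjunct ⊥ or the conjunct ∃r.K_{k−1}(E^I). Either implies ∃r.E, the latter by induction.

The first claim of (K3) follows from the second claim for k−1. It gives K_k(X)^I = [X* ∩ M_k] ⊇ X. For X ∈ F_k, the reverse inclusion follows from (K2).

**Lemma 5.** If L is a cover over M_d, then

T = {γ_d(P) ⊑ γ_d(Q) : (P → Q) ∈ L}

is a base. It has at most |L| CIs and depth at most d.

*Proof.* The CIs in T are valid by (K3) and (2). Write γ for γ_d.

*Step 1: T ⊨ γ(V) ⊑ K_d([V]) for every V ⊆ M_d.*

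Let J be a model of T and let e ∈ γ(V)^J. Put H = {m ∈ M_d : e ∈ γ(m)^J}. Then V ⊆ H, ⊥ ∉ H, and H respects L. By (K1), ↑H ∩ M_d = H. Since L is over M_d, the up-set ↑H also respects L and is therefore closed. Thus cl(V) ∩ M_d ⊆ H, which says that e ∈ K_d([V])^J.

*Step 2: T entails every valid CI of depth at most d.*

By (K2), it suffices to prove T ⊨ C ⊑ K_d(C^I) whenever rd(C) ≤ d. Use induction on rd(C).

Let ∃r.E be a top-level conjunct of C. By induction, T ⊨ E ⊑ K_d(E^I). By (K3), the concept K_{d−1}(E^I) has extension E^I, so (K2) gives ⊨ K_d(E^I) ⊑ K_{d−1}(E^I). Hence T ⊨ ∃r.E ⊑ γ((r,E^I)). When E^I = ∅, this last inference uses (K1).

It follows that T ⊨ C ⊑ γ(τ(C)). Step 1 with V = τ(C) completes the induction.

*Step 3: if k ≥ d and T entails all valid CIs of depth at most k, then it entails those of depth at most k+1.*

Let e be an element of a model J of T. Put

U_0 = ⋃ {τ(G) : rd(G) ≤ k+1, e ∈ G^J}, U = ↑U_0.

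First, ⊥ ∉ U. Otherwise e satisfies some ∃r.E with rd(E) ≤ k and E^I = ∅. This is impossible, because T entails E ⊑ ⊥.

Next, for every G of depth at most k+1,

(4) e ∈ G^J if and only if τ(G) ⊆ U.

The forward direction holds by definition. Conversely, suppose τ(G) ⊆ U. Then ⊥ is not a top-level conjunct of G. A top-level conjunct A lies in U_0 and so holds at e. For a top-level conjunct ∃r.E, some attribute of U_0 other than ⊥ lies below (r,E^I). So e satisfies some ∃r.E′ with rd(E′) ≤ k and E′^I ⊆ E^I. The CI E′ ⊑ E is valid and has depth at most k, so it holds in J. Hence e satisfies ∃r.E. This proves (4).

By (4) and (K3), U respects L. Therefore U is closed. Now let C ⊑ D be valid, of depth at most k+1, and suppose e ∈ C^J. Then τ(D) ⊆ cl(τ(C)) ⊆ U, so e ∈ D^J by (4).

By Steps 2 and 3, T entails every valid CI. ∎

Lemmas 4 and 5 together give:

(5) κ(I) is the least size of a cover, and ρ(I) is the least admissible integer.

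In particular, ρ(I) ≤ δ+1 ≤ 2ⁿ − 1.

## 4. Attaining both minima

The next lemma shows that any cover can be cut down to any admissible depth without growing. For fixed d and P ⊆ M, put

P⁻ = ↑P ∩ M_d, P⁺ = cl(P⁻) ∩ M_d.

Note that P⁻ ⊆ P⁺ ⊆ cl(P).

**Lemma 6.** Let L be any cover. The following are equivalent.

- (a) d is admissible.
- (b) cl(P) = ↑P ∪ ↑P⁺ for every P ⊆ M.
- (c) cl(P) = ↑P ∪ ↑P⁺ for every premise P of L.

If they hold, then L_d = {P⁻ → P⁺ : P a premise of L} is a cover over M_d, and |L_d| ≤ |L|.

*Proof.* Assume (a), and put U = ↑P ∪ ↑P⁺. Then P ⊆ U ⊆ cl(P). Since cl(P⁻) is an up-set, ↑P⁺ ∩ M_d = P⁺. Hence

U ∩ M_d = P⁻ ∪ P⁺ = cl(P⁻) ∩ M_d.

So U agrees on M_d with a closed set, and therefore respects every valid implication over M_d. By (a), the up-set U is closed. Thus U = cl(P), which proves (b). Clearly (b) implies (c).

Assume (c). The implications in L_d are valid. Let an up-set U respect L_d, and let (P → Q) ∈ L with P ⊆ U. Then P⁻ ⊆ U, hence P⁺ ⊆ U, and so

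Q ⊆ cl(P) = ↑P ∪ ↑P⁺ ⊆ U.

Thus U respects L and is closed. So L_d is a cover, and (a) holds. ∎

To compute a smallest cover, we start from a cover of polynomial size. Call a pair {X,Y} of incomparable members of F *critical* if it cannot be enlarged without changing its intersection. That is, if X ⊆ X′ ∈ F, Y ⊆ Y′ ∈ F and X′ ∩ Y′ = X ∩ Y, then X′ = X and Y′ = Y.

**Lemma 7.** The implications P → cl(P) with the following premises form a cover: the empty set, all singletons, and the sets X* ∪ Y* for critical pairs {X,Y}.

*Proof.* Let U respect these implications, and put 𝒢 = {X ∈ F : X* ⊆ U}. This family is upward closed in F. It contains Δ, and it contains [m] for each m ∈ U.

We show that 𝒢 is closed under intersection. Given X, Y ∈ 𝒢, enlarge them within F to a maximal pair X′, Y′ with the same intersection. Both lie in 𝒢. If they are comparable, X ∩ Y is one of them. Otherwise they form a critical pair, and U contains cl(X′* ∪ Y′*) = (X ∩ Y)*.

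It follows that [U] ∈ 𝒢, which means cl(U) ⊆ U. ∎

The following lemma adapts a classical fact about implications [7, 8] to up-sets.

**Lemma 8.** Let L be a cover whose implications all have the form P → cl(P). If no proper subset of L is a cover, then L has minimum size among all covers.

*Proof.* Let α ∈ L have premise P_α. Some non-closed up-set respects L∖{α}, and it must violate α. Intersecting it with cl(P_α) gives an up-set U_α that respects L∖{α} and satisfies

P_α ⊆ U_α ⊊ cl(P_α).

Since U_α is not closed, every cover contains an implication violated by U_α. It therefore suffices to show that no valid implication R → R′ is violated by both U_α and U_β when α ≠ β.

Suppose one is. Then U_α ∩ U_β also violates it and is not closed. This up-set respects L∖{α,β}, so it violates α or β, say α. Thus P_α ⊆ U_β. Since U_β respects α, we get cl(P_α) ⊆ U_β. But R ⊆ U_α ⊆ cl(P_α), so R′ ⊆ cl(P_α) ⊆ U_β. This contradicts the assumption that U_β violates R → R′. ∎

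**Proof of Theorem 1.**

*Part 1.* By (5), there is a cover L of size κ(I), and d = ρ(I) is admissible. Applying Lemma 6 and then Lemma 5 gives a base with at most κ(I) CIs and depth at most ρ(I). Both bounds are equalities by minimality.

*Part 2.* The algorithm is as follows.

1. Compute F_0, …, F_δ by (1). Then compute M, which has at most 1 + |Σ|N elements.
2. Form the cover L of Lemma 7. It has at most 1 + |M| + N² implications.
3. While some implication α = (P → cl(P)) can be deleted leaving a cover, delete it. This is possible exactly when the least up-set containing P and respecting L∖{α} is cl(P), which forward chaining decides. By Lemma 8, the resulting cover has size κ(I).
4. Find the least d ≤ δ+1 that satisfies condition (c) of Lemma 6. By (5), this is ρ(I).
5. Output the base that Lemma 5 assigns to L_d.

The output is built from at most N² concepts K_k(X), with k < d and X ∈ F_k. Each is a conjunction of at most |M| terms that refer to earlier such concepts. All steps therefore take time polynomial in N, n and |Σ|.

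*Part 3.* Apart from ⊥, a cyclic concept in the sense of [2, 5] is given by a finite pointed labelled graph. It holds at the elements that simulate this graph. Its unfolding to depth k is an EL⊥ concept. In any finite interpretation, the unfolding has the same extension as the concept for all large k, because the greatest simulation between two finite graphs is reached after finitely many refinement rounds.

Let T be as in the statement; we may assume it is finite. Unfold its concepts deeply enough to preserve their extensions in I and in all the finitely many interpretations J_U from Lemma 4. Call the result T′.

The CIs of T′ are valid. Any J_U that satisfies T′ also satisfies T, and hence all valid EL⊥ CIs. These are the only properties of a base used in the proof of Lemma 4. So τ(T′) is a cover, and |T| ≥ |τ(T′)| ≥ κ(I). ∎

## 5. The worst-case number of axioms

We now prove Theorem 2. Since W²/2 ~ 4ⁿ/(πn), it suffices to show that the maximum of κ(I) is (1/2+o(1))W².

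### Upper bound

By (5) and Lemma 7, κ(I) is at most 2 + |Σ|2ⁿ plus the number of critical pairs. The upper bound thus follows from the next lemma. Its random-chain argument is in the style of Kleitman's bound for union-free families [9].

**Lemma 9.** An intersection-closed family F of subsets of an n-element set Δ, with Δ ∈ F, has at most (1/2+o(1))W² critical pairs. The bound is uniform in F.

*Proof.* Let n be large and put t = ⌈n^{2/3}⌉. For Y ∈ F, define

∂Y = {y ∈ Δ∖Y : Y ∪ {y} ∈ F}.

If {X,Y} is critical, then ∂Y ⊆ X, since adding an element of ∂Y∖X to Y would not change X ∩ Y. Hence at most 2ⁿ·2^{n−t} critical pairs have a member Y with |∂Y| > t.

By Hoeffding's inequality, at most 2ⁿ·2^{n+1}·exp(−2t²/n) pairs have a member whose size differs from n/2 by more than t. Both of these counts are o(W²), since W ≥ 2ⁿ/(n+1).

Every other critical pair has both members in

𝒮 = {Y ∈ F : |∂Y| ≤ t and n/2 − t ≤ |Y| ≤ n/2 + t}.

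It remains to prove |𝒮| ≤ (1+o(1))W.

Order Δ uniformly at random. For Y ∈ 𝒮, let B_Y be the event that Y is the longest initial segment that lies in F and has size at most n/2 + t. These events are pairwise disjoint.

The set Y is an initial segment with probability at least 1/W. Condition on this. The remaining q ≥ n/2 − t elements are then in uniformly random order. Let y be the first of them. The probability that y ∈ ∂Y is at most t/q.

Condition further on a value y ∉ ∂Y. The least member of F containing Y ∪ {y} contains some further element. Fix one such element y′, depending only on Y and y. Every initial segment that is longer than Y and lies in F contains y′. So B_Y can fail only if y′ is among the 2t elements following y. This has probability at most 2t/(q−1).

Consequently,

Pr(B_Y) ≥ (1 − 3t/(n/2 − t − 1))/W = (1 − o(1))/W.

Summing over Y ∈ 𝒮 gives |𝒮| ≤ (1+o(1))W. ∎

### Lower bound

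Let n ≥ 3, h = ⌊n/2⌋ and Δ = {1,…,n}. Interpret every concept name as {1,…,h}. Interpret the role names as permutations that together generate the symmetric group; two suffice.

By (1), every member of F other than Δ has at most h elements. Every h-element set Z belongs to F. It is also the extension of an attribute, namely (r, r^I(Z)) for any role name r.

For distinct h-element sets X and Y, consider the up-set U = X* ∪ Y*. It consists of the attributes whose extension is X, Y or Δ. The set [U] = X ∩ Y is contained in at least n − h + 1 ≥ 3 sets of size h. Thus U is not closed.

Every cover therefore contains an implication P → Q violated by U. We have P ⊆ U. Moreover, P is contained in neither X* nor Y*, because both of these sets respect P → Q. Hence

{[m] : m ∈ P} ∖ {Δ} = {X,Y}.

Different pairs {X,Y} thus require different implications. By (5), κ(I) ≥ W(W−1)/2. This proves Theorem 2. ∎

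## 6. The worst-case role depth

A deep valid CI may follow from shallow ones, so exhibiting a deep concept does not by itself bound ρ(I) from below. The following lemma supplies the link.

**Lemma 10.** If some role name id is interpreted as the identity on Δ, then ρ(I) = δ+1.

*Proof.* We already know that ρ(I) ≤ δ+1. Let d be admissible and let ∅ ≠ X ∈ F. Since ∃id.E and E have the same extension in I, we can write X = C^I with C not containing id. Put P = τ(C).

Then (id,X) ∈ cl(P). Also ⊥ ∉ cl(P), and so (id,X) ∉ ↑P. By Lemma 6(b), there is (id,Y) ∈ P⁺ with Y ⊆ X and Y ∈ F_{d−1}. Since P⁺ ⊆ cl(P) = X*, we also have X ⊆ [(id,Y)] = Y. Thus X ∈ F_{d−1}.

Taking X = Δ shows d ≥ 1, so ∅ ∈ F_{d−1} as well. Hence F = F_{d−1}, and d ≥ δ+1. ∎

### Proof of Theorem 3, part 1

The upper bound was noted after (5). For the lower bound, we adapt the idea of forcing an automaton through all middle-sized subsets [10, 11].

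Let X_1, …, X_W list the subsets of Δ of size h = ⌊n/2⌋. Use a concept name A with A^I = X_1, an identity role, and roles r_1, …, r_{W−1}. Choose bijections f_i : X_{i+1} → X_i and put

r_i^I = {(x, f_i(x)) : x ∈ X_{i+1}} ∪ (Δ × (Δ∖X_i)).

Then ⟨r_i⟩Y = f_i^{−1}(Y) if Y ⊆ X_i, and ⟨r_i⟩Y = Δ otherwise. In particular, every X_i lies in F.

Let k < W. By (1) and induction on k, every member of F_k is Δ, or one of X_1, …, X_{k+1}, or has fewer than h elements. Thus X_W ∉ F_{W−2}, and δ ≥ W − 1. Lemma 10 gives ρ(I) ≥ W. ∎

### Proof of Theorem 3, part 2

Fleischer and Kufleitner [12] and Ryzhikov [13] force automata with a constant alphabet through 2^{n−o(n)} subsets. To lose only a polynomial factor, we use a logarithmic-space controller and the counting idea of Immerman and Szelepcsényi [14].

A *ring machine* has a nondeterministic finite control with an accepting state. It also has a cyclic work tape of ℓ cells over a finite alphabet Γ, with one head, and a ring of s bits b_0, …, b_{s−1}. Each instruction leads from a specified control state to a specified control state and performs one of four operations:

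- **write(σ,σ′,ε)** is enabled only if the head scans σ. It writes σ′ and moves the head by ε ∈ {−1,1}.
- **rotate** moves the bit at each position i to position i−1 modulo s.
- **swap** exchanges b_0 and b_1.
- **zero** is enabled only if b_0 = 0, and changes nothing.

No operation tests for a 1. This restriction will let us encode each ring bit by a single domain element.

**Lemma 11.** There is a fixed ring machine with the following property. For every s ≥ 2, it has a configuration with s ring bits and ℓ = O(log s) work cells from which acceptance is possible, but takes at least binom(s,⌊s/2⌋) − 1 steps.

*Proof.* Put h = ⌊s/2⌋. Initially the ring holds 0^{s−h}1^h, and the work tape holds s and h in binary. The ring always contains exactly s − h zeros. The write instructions provide an ordinary Turing machine, which can maintain any fixed number of counters up to s.

The machine can exchange any two adjacent ring bits: it rotates them to positions 0 and 1, swaps, and completes the full turn. Hence it can exchange any two ring bits.

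It can also read any bit b_j, as follows. It performs s rotations. Before each one, it nondeterministically either does nothing, or executes **zero** and increments a counter. It records whether **zero** was executed when the original bit b_j was at position 0. At the end it blocks unless the counter equals s − h. The only choice that does not block tests exactly the zero bits. So this subroutine has a successful run, and every successful run returns the correct value of b_j and restores the ring.

Using these subroutines, the machine repeatedly replaces the ring word by its lexicographic successor among the words with h ones. This is the replacement

u 0 1^i 0^j ↦ u 1 0^{j+1} 1^{i−1} (i ≥ 1, j ≥ 0).

It is carried out by exchanging the displayed 0 with the following 1 and then reversing the last i+j−1 bits. A fixed number of counters suffices.

The machine accepts when there is no successor. There is an accepting run, and every accepting run visits all binom(s,h) ring words. ∎

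We now encode this machine as an interpretation. Let Δ be the disjoint union of the set of control states, ℤ_ℓ × Γ, ℤ_s, and one further element z. Thus |Δ| = s + O(log s).

Represent a configuration c by the set S(c) ⊆ Δ consisting of

- its control state;
- the pairs (i,σ) such that σ is written at offset i from the head;
- the positions i ∈ ℤ_s with b_i = 1.

For each instruction ι, leading from state p to state p′, define a partial function f_ι on Δ. Among the control states it is defined only at p, which it maps to p′. The operation determines it further:

- For **write(σ,σ′,ε)**, it maps (0,σ) to (−ε,σ′) and is undefined at all other pairs (0,·). It maps (i,σ″) to (i−ε,σ″) for i ≠ 0.
- For **rotate**, it maps i ∈ ℤ_s to i−1.
- For **swap**, it exchanges the elements 0 and 1 of ℤ_s.
- For **zero**, it is undefined at 0 ∈ ℤ_s.

At all remaining elements, including z, it is the identity.

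By construction, ι is enabled in c exactly when f_ι is defined on all of S(c). In that case f_ι(S(c)) = S(c′), where c′ is the resulting configuration.

Interpret a role name r_ι as the graph of f_ι, and add an identity role id. Let A^I contain all elements except z and the non-accepting control states. This signature does not depend on s, and there are O(|Δ|) edges.

**Claim.** If S(c) ⊆ C^I and z ∉ C^I, then the machine can accept from c within rd(C) steps.

Use induction on rd(C). Some top-level conjunct of C fails at z. It holds on the nonempty set S(c), so it is not ⊥. There are three cases.

- If it is A, then c is accepting.
- If it is ∃id.E, apply the induction hypothesis to E and c.
- If it is ∃r_ι.E, then ι is enabled in c. The resulting configuration c′ satisfies S(c′) ⊆ E^I. Also z ∉ E^I, because f_ι(z) = z. Apply the induction hypothesis to E and c′.

This proves the claim.

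Let c_0 be the configuration from Lemma 11, and let ι_1, …, ι_t be an accepting run from it. The set

X = (∃r_{ι_1}. … ∃r_{ι_t}.A)^I

contains S(c_0) and omits z. By the claim, every concept defining X has depth at least binom(s,⌊s/2⌋) − 1. Lemma 10 therefore gives

ρ(I) = δ+1 ≥ binom(s,⌊s/2⌋) ≥ 2^s/(s+1).

Finally, given a large n, choose s = n − O(log n) so that |Δ| ≤ n. Pad the domain to size n with elements at which every f_ι is undefined and id is the identity. The argument is unchanged, and it gives ρ(I) ≥ 2ⁿ/n^{O(1)}. ∎

## 7. Open questions

Theorem 3 leaves a factor Θ(√n) between the lower and upper bounds on the worst-case depth. We have also not minimised the signature or the polynomial loss in its second part.
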